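\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\done}{\hfill $\Box$ }
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}

\title{A Lower Bound on the Linear Span of Modified de Bruijn Sequences
via Stickelberger's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1990, Mayhew and Golomb tabulated the linear spans of binary modified de Bruijn
sequences of small order $n$. Their tables led to the conjecture that every such
sequence, other than an $m$-sequence, has linear span at least $3n$. The best general
lower bound known to us is $5n/4$. In this paper, we raise it to $11n/6$ for all $n$,
to $119n/60$ for all sufficiently large $n$, and to $2n$ when $n$ is a prime power. The
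proofs use shortest zero sums in the spectrum of the sequence, Stickelberger's theorem,
and the Riemann hypothesis for Dirichlet $L$-functions over $\F_2[X]$. The conjectured
bound $3n$ is not reached.
\end{abstract}

\section{Introduction}\label{sec_intro}

Shift register sequences of maximal period are basic components of stream ciphers,
ranging systems and pseudorandom number generators \cite{Golomb82,GG05}. A modified de
Bruijn sequence of order $n$ is a binary sequence of period $2^n-1$ that displays every
nonzero $n$-tuple once per period. The $m$-sequences have this property, but their
linear span is only $n$, which makes them easy to predict. It is therefore of interest
to know how small the linear span of the other modified de Bruijn sequences can be.

In 1990, Mayhew and Golomb computed the linear spans of all these sequences for
$4\le n\le 6$ \cite{MG90}. No value strictly between $n$ and $3n$ occurs, and this gap is
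conjectured to be present for every $n$. In 2008, Kyureghyan translated the defining
property into the language of permutation polynomials and obtained restrictions on the
minimal polynomial \cite{Kyu08}. In 2018, Tan, Xu and Qi showed that the minimal
polynomial has an irreducible factor of degree $n$ \cite{TXQ18}. Minimal polynomials in
which this factor has a cofactor of small degree were then studied by Dong, Tian, Qi and
Wang \cite{DTQW19} and by Wang, Zheng, Wang and Qi \cite{WZWQ20}. The latter paper gives
the lower bound $5n/4$, and we know of no better bound for general $n$.

In this paper, we exclude almost all of the range between $n$ and $2n$. Suppose that the
linear span $L$ lies in this range. Then the minimal polynomial has an irreducible factor
whose degree $k$ is a proper divisor of $n$, and we prove the two inequalities
$$2n-L\le k-2\qquad\mbox{and}\qquad 2n-L\le \frac{k^2}{n}+o(n).$$
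For the first one, we filter the sequence by polynomials with coefficients in $\F_{2^n}$
until a single term survives in a sum that must vanish. This combines the idea of
Hermite's criterion \cite{LN83} with the shortest zero sums that occur in McEliece's
divisibility theorem \cite{McE72}. For the second one, Stickelberger's theorem shows that
a certain exponential sum is nonzero at many points, while Weil's theorem and Parseval's
identity show that it vanishes almost everywhere. A short enumeration of sums of unit
fractions then gives the bounds in the abstract (Theorem \ref{thm_main}). We do not
prove the full conjecture: our results say nothing about the range $2n\le L<3n$.

The rest of the paper is arranged as follows. Section \ref{sec_pre} collects the
definitions and the known results that we use. Section \ref{sec_one} proves the two
inequalities and deduces the main theorem. Section \ref{sec_two} contains the
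enumeration, and Section \ref{sec_con} describes what remains open.

\section{Preliminaries}\label{sec_pre}

Throughout, $n\ge 2$, $N=2^n-1$ and $F=\F_{2^n}$. We write $\Tr$ for the trace from $F$
to $\F_2$, and $\wt(e)$ for the number of ones in the binary expansion of an integer
$e\ge 0$.

\subsection{Modified de Bruijn Sequences and the Mayhew--Golomb Conjecture}

Let $s=\{s_i\}$ be a binary sequence of period $N$. For $c=\sum_t c_tX^t\in F[X]$, let
$c\cdot s$ be the sequence with terms $(c\cdot s)_i=\sum_t c_ts_{i+t}$. The
{\em minimal polynomial} of $s$ is the nonzero $m\in\F_2[X]$ of least degree with
$m\cdot s=0$. Its degree $L$ is the {\em linear span} of $s$.

\begin{definition}
The sequence $s$ is a {\em modified de Bruijn sequence of order $n$} if the windows
$(s_i,\dots,s_{i+n-1})$, $0\le i<N$, are the $N$ nonzero vectors of $\F_2^n$.
\end{definition}

Such a sequence has $L\ge n$, with equality exactly when it is an $m$-sequence.

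\begin{conjecture}[see \cite{MG90,Kyu08}]\label{conj}
A modified de Bruijn sequence of order $n$ which is not an $m$-sequence has $L\ge 3n$.
\end{conjecture}

\subsection{The Spectrum and Its Zero Sums}

Fix a primitive element $\alpha$ of $F$. There is a unique expansion
\begin{equation}\label{eqn_dft}
s_i=\sum_{e\in E}a_e\alpha^{ei},\qquad E\subseteq\mathbb{Z}/N\mathbb{Z},\quad a_e\in F^*.
\end{equation}
We call $E$ the {\em spectrum} of $s$. It is closed under multiplication by $2$, and
$a_{2e}=a_e^2$. Moreover, $m=\prod_{e\in E}(X-\alpha^e)$, so that $|E|=L$ \cite{GG05}.
The irreducible factors of $m$ correspond to the cyclotomic cosets contained in $E$, and
their degrees divide $n$. For every $c\in F[X]$,
\begin{equation}\label{eqn_filter}
(c\cdot s)_i=\sum_{e\in E}a_e\,c(\alpha^e)\,\alpha^{ei}.
\end{equation}

\begin{definition}
Let $E'\subseteq\mathbb{Z}/N\mathbb{Z}$ be nonempty and closed under multiplication by
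$2$. A {\em zero sum} of $E'$ is a nonempty multiset of elements of $E'$ whose sum is
$0$. Its {\em length} is its number of elements, counted with multiplicity.
\end{definition}

A shortest zero sum has no repeated element, because two copies of $e$ could be
replaced by one copy of $2e$. So we regard shortest zero sums as subsets of $E'$.

\subsection{Gauss Sums and Binary Weights}

Let $\mathcal{O}$ be the ring of integers of the unramified extension of $\mathbb{Q}_2$
of degree $n$, so that $\mathcal{O}/2\mathcal{O}=F$. Let $v$ be its valuation, with
$v(2)=1$. The Teichm\"{u}ller character $\omega:F^*\to\mathcal{O}^*$ is the character
for which $\omega(x)$ reduces to $x$ modulo $2$. Put
$$G(e)=\sum_{x\in F^*}(-1)^{\Tr(x)}\omega(x)^{-e}.$$
In particular, $G(0)=-1$.

\begin{theorem}[Stickelberger's Theorem, \cite{Lang78}]\label{thm_stick}
If $0<e<N$, then $v(G(e))=\wt(e)$.
\end{theorem}

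We use it together with the following form of the Reed--Muller bound.

\begin{lemma}\label{lem_rm}
Let $K$ be the subfield of $F$ of order $2^k$, and let $0\le d\le k$. Let $P\in F[Y]$ be
a nonzero polynomial all of whose exponents $i$ satisfy $i<2^k$ and $\wt(i)\le d$. Then
$P$ is nonzero at no fewer than $2^{k-d}$ points of $K$.
\end{lemma}

{\bf Proof. }Since $\deg P<|K|$, the function $P$ is not identically zero on $K$. Compose
it with an $\F_2$-linear map $F\to\F_2$ so that the result is still nonzero. Each $Y^i$
is a product of $\wt(i)$ additive maps, so the result is a Boolean function of degree at
most $d$ in $k$ variables. A nonzero function of this kind has weight at least $2^{k-d}$
\cite[Chapter 13]{MS77}. \done

\subsection{Character Sums over Polynomials of Small Degree}

Let $\theta$ be a nontrivial complex Dirichlet character modulo $g\in\F_2[X]$, extended
by $0$ to the polynomials not coprime to $g$. Its $L$-function is
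$\mathcal{L}(T)=\sum_{c\ne 0}\theta(c)T^{\deg c}$.

\begin{theorem}[Weil's Theorem, see \cite{Rosen02}]\label{thm_weil}
$\mathcal{L}(T)$ is a polynomial of degree less than $\deg g$, and its inverse roots have
absolute value at most $\sqrt2$.
\end{theorem}

The next lemma is the usual passage from the Riemann hypothesis to a bound of
Lindel\"{o}f type, which goes back to Littlewood. We include the proof.

\begin{lemma}\label{lem_char}
Let $0<\varepsilon<1$, and let $n$ be sufficiently large in terms of $\varepsilon$. If
$\deg g\le 2n$ and $1\le\lambda\le n$, then
$$\Big|\sum_{c\ne0,\ \deg c<\lambda}\theta(c)\Big|\le 2^{\lambda/2+2\varepsilon n}.$$
\end{lemma}

{\bf Proof. }Write $\mathcal{L}(T)=\exp\big(\sum_{j\ge1}b_jT^j/j\big)$. The Euler product
gives $|b_j|\le 2^j$, and Theorem \ref{thm_weil} gives $|b_j|\le 2n\cdot 2^{j/2}$. Hence
$$|b_j|\le (2^j)^{\varepsilon}(2n\cdot2^{j/2})^{1-\varepsilon}
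=(2n)^{1-\varepsilon}\,2^{j(1+\varepsilon)/2}.$$
On the circle $|T|=2^{-1/2-\varepsilon}$ we therefore have
$|\mathcal{L}(T)|\le\exp(Cn^{1-\varepsilon})$, where
$C=2\sum_{j\ge 1}2^{-j\varepsilon/2}$. By Cauchy's estimate, the coefficient of $T^t$ has
absolute value at most $2^{(1/2+\varepsilon)t}\exp(Cn^{1-\varepsilon})$. Summing over
$t<\lambda$ gives at most $n\,2^{\lambda/2+\varepsilon n}\exp(Cn^{1-\varepsilon})$, which
is below the stated bound for large $n$. \done

\section{Proof of the Lower Bound: Part I}\label{sec_one}

In this section, $s$ is a modified de Bruijn sequence of order $n$, with minimal
polynomial $m$, linear span $L$ and spectrum $E$.

\begin{lemma}\label{lem_window}
\begin{description}
\item[(i)] If $c\in\F_2[X]$ is nonzero and $\deg c<n$, then $c\cdot s$ has exactly
$2^{n-1}$ ones among any $N$ consecutive terms, and its least period is $N$.
\item[(ii)] If $1\le w<n$ and $c_1,\dots,c_w\in F[X]$ have degree less than $n$, then
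$$\sum_{i=0}^{N-1}\ \prod_{t=1}^{w}(c_t\cdot s)_i=0.$$
\end{description}
\end{lemma}

{\bf Proof. }If $\deg c<n$, then $(c\cdot s)_i$ is a fixed linear form evaluated at the
$i$th window. A nonzero linear form over $\F_2$ takes the value $1$ at $2^{n-1}$ vectors,
none of which is zero. If the least period is $N/t$, then $t$ divides both $N$ and
$2^{n-1}$, so $t=1$. This proves (i).

In (ii), the product is a homogeneous polynomial of degree $w$ in the window. It vanishes
at the zero vector, so we may sum it over all of $\F_2^n$. Each of its monomials omits at
least one variable, and hence has sum $0$ in characteristic $2$. \done

\begin{lemma}\label{lem_shape}
If $n<L<2n$, then $m=m_1h$, where $m_1$ is primitive of degree $n$, $h\neq 1$, and the
degree of every irreducible factor of $h$ is a proper divisor of $n$.
\end{lemma}

{\bf Proof. }We first recall why a factor of degree $n$ exists \cite{TXQ18}. Some prime
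power divides $N$ and divides no $2^k-1$ with $1\le k<n$. For $n\ne6$ this follows from
Zsigmondy's theorem, and for $n=6$ we take $9$. The least period $N$ of $s$ is the least
common multiple of the orders of the roots of $m$. So this prime power divides the order
of some root, and that root has a minimal polynomial $m_1$ of degree $n$.

The cofactor $h$ has degree $L-n<n$, so its irreducible factors have degree less than
$n$. By Lemma \ref{lem_window}(i), $h\cdot s$ has least period $N$. Since $m_1$
annihilates this sequence, $m_1$ is primitive. \done

The following lemma is the general form of our first argument.

\begin{lemma}\label{lem_isolate}
Let $E'\subseteq E$ be nonempty and closed under multiplication by $2$, and suppose that
its shortest zero sums have length $w<n$. If a set $J\subseteq E'$ contains exactly one
of these shortest zero sums, then
$$L>n+|J|-w.$$
\end{lemma}

{\bf Proof. }Let $R$ be the shortest zero sum contained in $J$, and assume that
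$L\le n+|J|-w$. For $e\in R$, put
$$c_e=\prod_{e'\in (E\setminus J)\cup(R\setminus\{e\})}(X-\alpha^{e'}).$$
Then $\deg c_e=L-|J|+w-1<n$. By (\ref{eqn_filter}), the exponents which occur in
$c_e\cdot s$ are exactly those in $(J\setminus R)\cup\{e\}$.

Expand $\sum_{i=0}^{N-1}\prod_{e\in R}(c_e\cdot s)_i$ by choosing one exponent from each
factor. The sum $\sum_{i=0}^{N-1}\alpha^{ti}$ equals $1$ if $t\equiv0\pmod N$ and equals
$0$ otherwise. So a choice contributes only if its $w$ exponents form a zero sum. This
zero sum is a shortest one and lies in $J$, hence it is $R$. An element $e\in R$ occurs
only in the factor $c_e\cdot s$, so there is exactly one such choice. Therefore
$$\sum_{i=0}^{N-1}\prod_{e\in R}(c_e\cdot s)_i=\prod_{e\in R}a_e\,c_e(\alpha^e)\ne0,$$
which contradicts Lemma \ref{lem_window}(ii). \done

From here to the end of the proof of Theorem \ref{thm_second}, we assume $n<L<2n$ and put
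$$\Delta=2n-L.$$
We take $\alpha$ to be a root of the polynomial $m_1$ of Lemma \ref{lem_shape}. We fix an
arbitrary irreducible factor $h_1$ of $h$, and denote its degree by $k$.

\begin{theorem}\label{thm_first}
We have $\Delta\le k-2$.
\end{theorem}

{\bf Proof. }The coset of $m_1$ is $A=\{1,2,\dots,2^{n-1}\}$. By the uniqueness of binary
expansions, distinct proper subsets of $A$ have distinct sums modulo $N$. Let
$B=\{e,2e,\dots,2^{k-1}e\}$ be the coset of $h_1$, and let $E'=A\cup B$. The sum of $B$
is $(2^k-1)e\equiv0$. So the shortest zero sums of $E'$ have length $w\le k<n$. Each of
them meets $A$ in a proper subset, and hence must meet $B$.

Among the shortest zero sums, choose $R$ with $|R\cap B|$ as small as possible, and put
$J=A\cup(R\cap B)$. Let $R'$ be any shortest zero sum contained in $J$. Then
$R'\cap B\subseteq R\cap B$, and equality holds by the choice of $R$. Thus $R'\cap A$ and
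$R\cap A$ are proper subsets of $A$ with the same sum, and $R'=R$. By Lemma
\ref{lem_isolate},
$$L>2n+|R\cap B|-w\ge 2n+1-k.$$
This is the assertion. \done

For the second inequality we need more notation. Let $K$ be the subfield of order
$Q=2^k$, and let $\tr$ be the trace from $K$ to $\F_2$. Put $l=n/k$ and $M=N/(Q-1)$. Fix a
root $\beta$ of $h_1$. It lies in $K^*$, so $\beta=\alpha^{Mj}$ for some integer $j$. For
$y\in K^*$, define the integer
$$V(y)=1+\sum_{x\in F^*}(-1)^{\Tr(x)+\tr(yx^{Mj})},$$
and let $U=\{y\in K^*\ |\ V(y)\ne0\}$.

\begin{lemma}\label{lem_support}
Let $d=\lfloor k/l\rfloor$. Then $|U|\ge 2^{k-d-1}$.
\end{lemma}

{\bf Proof. }Fix $y\in K^*$, and let $f(z)=(-1)^{\tr(yz^j)}$ for $z\in K^*$. Fourier
inversion on $K^*$ gives
$$f(z)=\sum_{i=0}^{Q-2}f_i\,\omega(z)^{-i},\qquad
f_i=\frac1{Q-1}\sum_{z\in K^*}f(z)\omega(z)^i\in\mathcal{O}.$$
It follows that
\begin{equation}\label{eqn_expand}
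V(yz^j)=1+\sum_{x\in F^*}(-1)^{\Tr(x)}f(zx^M)
=(1-f_0)+\sum_{i=1}^{Q-2}f_i\,G(Mi)\,\omega(z)^{-i}.
\end{equation}

We estimate the valuations of the coefficients in (\ref{eqn_expand}). We have
$1-f_0=2t/(Q-1)$, where $t$ is the number of $z\in K^*$ with $f(z)=-1$. The elements $z^j$
are the powers of $\beta$, and these span $K$ over $\F_2$. Hence $1\le t<2^k$, and
$$v(1-f_0)\le k.$$
For $1\le i\le Q-2$, the binary expansion of $Mi$ consists of $l$ copies of the $k$-digit
expansion of $i$. By Theorem \ref{thm_stick},
$$v(f_i\,G(Mi))\ge l\cdot\wt(i).$$

Let $\mu\le k$ be the least valuation of a coefficient in (\ref{eqn_expand}). Divide
(\ref{eqn_expand}) by $2^\mu$ and reduce modulo $2$. We obtain $P(z^{-1})$ for a nonzero
polynomial $P\in F[Y]$, all of whose exponents satisfy $i\le Q-2$ and
$l\cdot\wt(i)\le\mu\le k$. By Lemma \ref{lem_rm}, $V(yz^j)\ne0$ for at least
$2^{k-d}-1\ge2^{k-d-1}$ elements $z\in K^*$.

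This holds for every $y$. So there are at least $(Q-1)2^{k-d-1}$ pairs $(y,z)$ with
$yz^j\in U$. On the other hand, the number of these pairs is exactly $(Q-1)|U|$. \done

\begin{theorem}\label{thm_second}
For every $\eta>0$ there is an $n_0$, depending only on $\eta$, such that
$$\Delta\le \frac{k^2}{n}+\eta n\qquad\mbox{whenever } n\ge n_0.$$
\end{theorem}

{\bf Proof. }Let $h_2=h/h_1$ and $\lambda=n-\deg h_2$. Then $\lambda=\Delta+k\le n$. By
(\ref{eqn_filter}), there are $a\in F^*$ and $b\in K^*$ such that, for all $c\in\F_2[X]$,
\begin{equation}\label{eqn_two}
(ch_2\cdot s)_i=\Tr\big(a\,c(\alpha)\alpha^i\big)+\tr\big(b\,c(\beta)\beta^i\big).
\end{equation}
Let $\mathcal{P}$ be the set of $c\in\F_2[X]$ of degree less than $\lambda$ which are not
divisible by $h_1$. These are exactly the polynomials of degree less than $\lambda$ which
are coprime to $m_1h_1$, and
$$|\mathcal{P}|=2^\lambda-2^{\lambda-k}\ge2^{\lambda-1}.$$
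The formula $u(c)=c(\beta)\,c(\alpha)^{-Mj}$ defines a homomorphism from the unit group of
$\F_2[X]/(m_1h_1)$ to $K^*$. It is surjective by the Chinese remainder theorem. Put
$y_0=ba^{-Mj}$.

Let $c\in\mathcal{P}$. Since $\deg(ch_2)<n$, Lemma \ref{lem_window}(i) gives
$$1+\sum_{i=0}^{N-1}(-1)^{(ch_2\cdot s)_i}=0.$$
By (\ref{eqn_two}) and the substitution $x=a\,c(\alpha)\alpha^i$, the left side is
$V(y_0u(c))$. Thus, if $\rho(y)$ denotes the number of $c\in\mathcal{P}$ with
$y_0u(c)=y$, then
\begin{equation}\label{eqn_zero}
\rho(y)=0\qquad\mbox{for all }y\in U.
\end{equation}

If $\chi$ is a nontrivial complex character of $K^*$, then $\chi\circ u$ is a nontrivial
Dirichlet character modulo $m_1h_1$. Fix $0<\varepsilon<1$. By Parseval's identity and
Lemma \ref{lem_char}, for large $n$ we have
$$\sum_{y\in K^*}\Big(\rho(y)-\frac{|\mathcal{P}|}{Q-1}\Big)^2
=\frac1{Q-1}\sum_{\chi\ne1}\Big|\sum_{c\in\mathcal{P}}\chi(u(c))\Big|^2
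\le2^{\lambda+4\varepsilon n}.$$
By (\ref{eqn_zero}) and Lemma \ref{lem_support}, the left side is at least
$$|U|\Big(\frac{|\mathcal{P}|}{Q-1}\Big)^2\ge 2^{k-d-1}\cdot2^{2(\lambda-1-k)}
=2^{2\lambda-k-d-3}.$$
Comparing exponents gives
$$\Delta=\lambda-k\le d+3+4\varepsilon n\le\frac{k^2}{n}+3+4\varepsilon n.$$
The theorem follows on taking $\varepsilon\le\eta/5$. \done

To apply the two inequalities, we need an elementary fact about unit fractions.

\begin{theorem}\label{thm_fraction}
Let $l_1,\dots,l_r\ge2$ be integers, not necessarily distinct, and let $l$ be the largest
of them. Suppose that $\delta=1-\sum_{i=1}^r1/l_i$ is positive.
\begin{description}
\item[(i)] If $\delta<1/l$, then $\delta\le1/6$.
\item[(ii)] If $\delta\le 1/l^2+1/1000$, then $\delta\le1/60$.
\end{description}
\end{theorem}

Its proof is a case analysis, which we give in Section \ref{sec_two}. We can now prove the
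main result.

\begin{theorem}\label{thm_main}
Let $L$ be the linear span of a modified de Bruijn sequence of order $n$ which is not an
$m$-sequence.
\begin{description}
\item[(i)] For every $n$, we have $L\ge 11n/6$.
\item[(ii)] For all sufficiently large $n$, we have $L\ge119n/60$.
\item[(iii)] If $n$ is a prime power, then $L\ge2n$.
\item[(iv)] Let $\varepsilon>0$. If $n$ has at most two distinct prime factors and is
sufficiently large in terms of $\varepsilon$, then $L>(2-\varepsilon)n$.
\end{description}
\end{theorem}

{\bf Proof. }We may assume $n<L<2n$. By Lemma \ref{lem_shape}, the irreducible factors of
$h$ have degrees $n/l_1,\dots,n/l_r$, where each $l_i\ge2$ divides $n$. Then
$$\delta=\frac{2n-L}{n}=1-\sum_{i=1}^r\frac1{l_i}>0.$$
Let $l=\max_i l_i$. We apply Theorems \ref{thm_first} and \ref{thm_second} to a factor of
degree $k=n/l$, and obtain
\begin{equation}\label{eqn_both}
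\delta<\frac1l\quad\mbox{for all }n,\qquad\quad
\delta\le\frac1{l^2}+\eta\quad\mbox{for }n\ge n_0(\eta).
\end{equation}
Parts (i) and (ii) follow from (\ref{eqn_both}) and Theorem \ref{thm_fraction}, with
$\eta=1/1000$.

For the other parts, note that $\delta\ge1/D$, where $D$ is the least common multiple of
the $l_i$. If $n$ is a prime power, then $D=l$, which contradicts (\ref{eqn_both}). This
proves (iii).

In (iv), either $D=l$, or $D$ is a product of two coprime prime powers, each at most $l$.
In both cases $D\le l(l-1)$, so $\delta-1/l^2>1/l^3$. If $\delta\ge\varepsilon$, then
$l<1/\varepsilon$ by (\ref{eqn_both}), and hence $\delta>1/l^2+\varepsilon^3$. This
contradicts (\ref{eqn_both}) for $n\ge n_0(\varepsilon^3)$. \done

\section{Proof of the Lower Bound: Part II}\label{sec_two}

It remains to prove Theorem \ref{thm_fraction}. Three values of $\delta$ need a separate
argument, and we treat them first.

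\begin{lemma}\label{lem_three}
With the notation of Theorem \ref{thm_fraction}, if $l=5$, then $\delta\neq 11/60$ and
$\delta\ne 2/60$. If $l=7$, then $\delta\ne8/420$.
\end{lemma}

{\bf Proof. }Let $t$ be the number of indices $i$ with $l_i=l$. Since $\delta>0$, we have
$t<l$.

Let $l=5$. Then $60(1-\delta)=12t+S$, where $S$ is a sum of terms from $\{30,20,15\}$. In
particular, $5$ divides $S$. If $\delta=11/60$, then $12t\equiv49\pmod 5$, so $t=2$ and
$S=25$. If $\delta=2/60$, then $12t\equiv58\pmod5$, so $t=4$ and $S=10$. Neither $25$ nor
$10$ is a sum of the required form.

Let $l=7$. Then $420(1-\delta)=60t+7S$, where $S$ is a sum of terms from
$\{30,20,15,12,10\}$. If $\delta=8/420$, then $60t\equiv412\pmod7$, so $t=5$ and $S=16$.
This is again not a sum of the required form. \done

{\bf Proof of Theorem \ref{thm_fraction}. }For $l=2,3,4,5,6,7$, the number $\delta$ is a
positive integer multiple of
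$$\frac12,\quad\frac16,\quad\frac1{12},\quad\frac1{60},\quad\frac1{60},\quad\frac1{420},$$
respectively. First suppose that $\delta<1/l$.

\paragraph{Case 1.} $l\le4$. The value $l=2$ is impossible. If $l=3$, then $\delta=1/6$.
If $l=4$, then $\delta\le2/12$.

\paragraph{Case 2.} $l=5$. Here $\delta\le11/60$, so $\delta\le10/60$ by Lemma
\ref{lem_three}.

\paragraph{Case 3.} $l\ge6$. Here $\delta<1/6$.

\medskip
This proves (i). Now suppose that $\delta\le B_l$, where $B_l=1/l^2+1/1000$.

\paragraph{Case 1.} $l\le4$. This is impossible, because $B_2<1/2$, $B_3<1/6$ and
$B_4<1/12$.

\paragraph{Case 2.} $l=5$. Since $B_5<3/60$, Lemma \ref{lem_three} gives $\delta=1/60$.

\paragraph{Case 3.} $l=6$. Since $B_6<2/60$, we have $\delta=1/60$.

\paragraph{Case 4.} $l=7$. Since $9/420-1/49=1/980$, we have $B_7<9/420$. Lemma
\ref{lem_three} then gives $\delta\le7/420=1/60$.

\paragraph{Case 5.} $l\ge8$. Since $1/60-1/64=1/960$, we have $\delta\le B_8<1/60$.

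\medskip
This proves (ii). \done

\section{Concluding Remarks}\label{sec_con}

We have shown that a modified de Bruijn sequence of order $n$ which is not an $m$-sequence
has linear span at least $11n/6$, and at least $119n/60$ when $n$ is large. The threshold
for the second bound is effective, but the value given by our proof is very large.

Conjecture \ref{conj} remains open, for two separate reasons. Below $2n$, the inequalities
(\ref{eqn_both}) allow some patterns of factors with $\delta\le1/60$. One example is a
primitive factor together with factors of degrees $n/3$, $n/4$, $n/5$ and $n/5$. A bound
$|U|\ge2^{k-o(n)}$ in Lemma \ref{lem_support} would exclude each fixed pattern for large
$n$, and would give $L\ge(2-o(1))n$ with no condition on the prime factors of $n$. From
$2n$ on, the minimal polynomial may have two irreducible factors of degree $n$, and
Theorems \ref{thm_first} and \ref{thm_second} do not apply. For prime $n$, this is the
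only case of the conjecture that requires a proof. Lemma \ref{lem_isolate} still holds
there, but using it would require more information about the shortest zero sums than we
have.

\begin{thebibliography}{99}

\bibitem{DTQW19}
Y.-J. Dong, T. Tian, W.-F. Qi, and Z.-X. Wang.
New results on the minimal polynomials of modified de Bruijn sequences.
{\em Finite Fields Appl.}, 60, 2019.

\bibitem{Golomb82}
S. W. Golomb.
{\em Shift Register Sequences}. Aegean Park Press, revised edition, 1982.

\bibitem{GG05}
S. W. Golomb and G. Gong.
{\em Signal Design for Good Correlation}. Cambridge University Press, 2005.

\bibitem{Kyu08}
G. M. Kyureghyan.
Minimal polynomials of the modified de Bruijn sequences.
{\em Discrete Appl. Math.}, 156:1549--1553, 2008.

\bibitem{Lang78}
S. Lang.
{\em Cyclotomic Fields}. Springer, 1978.

\bibitem{LN83}
R. Lidl and H. Niederreiter.
{\em Finite Fields}. Addison-Wesley, 1983.

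\bibitem{MS77}
F. J. MacWilliams and N. J. A. Sloane.
{\em The Theory of Error-Correcting Codes}. North-Holland, 1977.

\bibitem{MG90}
G. L. Mayhew and S. W. Golomb.
Linear spans of modified de Bruijn sequences.
{\em IEEE Trans. Inform. Theory}, 36:1166--1167, 1990.

\bibitem{McE72}
R. J. McEliece.
Weight congruences for $p$-ary cyclic codes.
{\em Discrete Math.}, 3:177--192, 1972.

\bibitem{Rosen02}
M. Rosen.
{\em Number Theory in Function Fields}. Springer, 2002.

\bibitem{TXQ18}
L. Tan, H. Xu, and W.-F. Qi.
Preliminary results on the minimal polynomial of modified de Bruijn sequences.
{\em Finite Fields Appl.}, 50:356--365, 2018.

\bibitem{WZWQ20}
H.-Y. Wang, Q.-X. Zheng, Z.-X. Wang, and W.-F. Qi.
The minimal polynomials of modified de Bruijn sequences revisited.
{\em Finite Fields Appl.}, 68, 2020.

\end{thebibliography}

\end{document}
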